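\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Exponentially many entire nodal solutions to conformally invariant critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation
$$(-\Delta)^m u=|u|^{\frac{4m}{N-2m}}u\quad\text{in }\R^N,\qquad N\ge 2m+2,$$
has exponentially many sign-changing solutions in every high energy window. Given $\eta>0$, there is $c>0$ such that, for all large $E$, at least $e^{cE}$ conformally inequivalent solutions have energy in $(E,E+\eta)$. This covers the Yamabe equation for $N\geq4$, and the critical Lane-Emden system at its conformally invariant exponents. The solutions are necklaces made of two kinds of bubbles, strung in an arbitrary order.
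\end{abstract}

\section{Introduction}

Consider the critical problem
\begin{equation}\label{eq:prob}
(-\Delta)^m u=|u|^{p-2}u,\qquad u\in D^{m,2}(\R^N),
\end{equation}
where $m\ge1$ is an integer, $N>2m$ and $p:=\frac{2N}{N-2m}$. It is the Yamabe problem if $m=1$ and the Paneitz problem if $m=2$. These two cases give solutions of the critical Lane-Emden system
\begin{equation}\label{eq:system}
-\Delta u=|v|^{q-2}v,\quad -\Delta v=|u|^{p-2}u\quad\text{in }\R^N,\qquad \tfrac1p+\tfrac1q=\tfrac{N-2}{N},
\end{equation}
namely $(u,u)$ for $p=q$ and $(u,-\Delta u)$ for $q=2$. Clapp and Salda\~na \cite{cs} found $\lfloor N/4\rfloor$ nodal solutions of \eqref{eq:system} for all critical exponents, and asked whether there are infinitely many. They also showed that the associated fourth-order functional is invariant under the Kelvin transform only if $p=q$ or $q=2$.

The \emph{energy} of a solution $u$ of \eqref{eq:prob} is $\frac mN\int|u|^p$. Two solutions are \emph{equivalent} if one is obtained from the other by a M\"obius transformation and, possibly, a change of sign. All positive solutions are equivalent \cite{cgs,wx}. Our main result says that the set of nodal solutions is, in contrast, exponentially large.

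\begin{theorem}\label{thm:main}
Let $N\ge 2m+2$. For every $\eta>0$ there are $c,E_0>0$ such that, for every $E\ge E_0$, problem \eqref{eq:prob} has at least $e^{cE}$ pairwise inequivalent sign-changing solutions with energy in $(E,E+\eta)$.
\end{theorem}

In particular, the gaps in the set of energies of entire solutions tend to zero at high energy.

\begin{corollary}\label{cor:system}
The conclusion of Theorem \ref{thm:main} holds for the system \eqref{eq:system} if $p=q$ and $N\ge4$, and if $q=2$ and $N\ge6$. Both components of these solutions change sign.
\end{corollary}

Infinitely many nodal solutions of \eqref{eq:prob} were first obtained by Ding \cite{d} for $m=1$, and by Bartsch, Schneider and Weth \cite{bsw} for general $m$. Del Pino, Musso, Pacard and Pistoia \cite{dmpp,dmpp2} constructed the \emph{crowns}, which consist of one positive bubble and many negative ones placed on a regular polygon. Crown-type solutions were later found for the polyharmonic equation \cite{glw} and for the system \eqref{eq:system} with $N\ge6$ and suitable exponents \cite{gkpy}. Further families for $m=1$ appear in \cite{c,fp,mmw,mm,ls}. Each of these families is indexed by finitely many integers. As far as we know, no superpolynomial lower bound for the number of solutions was available, even for the Yamabe equation.

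Our starting point is the following observation. Inside a large crown, each small bubble acts on the others essentially only through the coefficient of its leading term at infinity. So it can be replaced by a rescaled nodal solution with the same coefficient. We use a fixed smaller crown for this purpose. The replacement can be made independently at each of the $k$ sites, and Theorem \ref{thm:necklace} provides a solution for \emph{every} word of length $k$ in the two letters.

An arbitrary word has no symmetry along the polygon. Hence the finite-dimensional reduction leaves $2k$ equations, and their linearization has eigenvalues of relative size $k^{-2}$. We deal with this by taking the gaps between consecutive bubbles as unknowns, and by writing the force on a bubble as a difference of two stresses. In these variables the problem is invertible in $\ell^\infty$, uniformly in $k$.

Several ingredients come from earlier work. The ansatz is that of \cite{dmpp}, and the use of the number of bubbles as a parameter goes back to \cite{wy}. Crowns were used as building blocks in \cite{mw2,swy}, and long balanced chains of bumps in \cite{ampw}. Musso and Wei \cite{mw} proved the nondegeneracy of crowns for $m=1$. The inequality behind Proposition \ref{prop:A} is their nonresonance condition, and our proof of it extends their argument for $N=3$. We prove directly the weaker form of nondegeneracy that we need.

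The method has two limitations. It relies on M\"obius invariance, so it says nothing about \eqref{eq:system} at the remaining points of the critical hyperbola. It also excludes $N=2m+1$, in particular the three-dimensional Yamabe equation, because the series describing the interaction of the bubbles then diverges.

\medskip

In Section \ref{sec:sphere} we move the problem to the sphere and define the building blocks. The necklaces are constructed in Section \ref{sec:necklace}. In Section \ref{sec:entire} we produce the second building block and prove Theorem \ref{thm:main}. An appendix treats the equilibrium equations of an infinite chain.

\section{Reduction to the sphere}\label{sec:sphere}

From now on $n:=N-2m\ge2$. We write the points of $\SN$ as $x=(z,y)\in\C\times\R^{N-1}$, use Euclidean distances, and let $\mathcal C:=\{y=0\}$ be the equatorial circle. Rotation of $z$ is generated by the vector field $\partial_\theta$. Integrals are over $\SN$ unless stated otherwise, and $\|\cdot\|$ is the supremum norm.

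Let $L$ be the conformally covariant operator of order $2m$ on $\SN$; see \cite{bsw,be}. It acts on spherical harmonics of degree $l$ as multiplication by $\Gamma(l+\frac N2+m)/\Gamma(l+\frac N2-m)$. Its inverse $G$ has kernel $\mathrm{const}\cdot|x-x'|^{-n}$. Set $\gamma:=L1$, $f(s):=\gamma|s|^{p-2}s$ and $F(s):=\frac\gamma p|s|^p$. After stereographic projection and multiplication by a constant, \eqref{eq:prob} becomes
\begin{equation}\label{eq:sphere}
Lu=f(u)\quad\text{on }\SN,
\end{equation}
and the energy becomes a fixed multiple of $J(u):=\frac12\int uLu-\int F(u)$. Bounded solutions are of class $C^{2m+1}$, and are smooth where they do not vanish. The constant $1$ is a solution. Since $f'(1)$ is the eigenvalue of $L$ with $l=1$, the kernel of $L-f'(1)$ consists of the linear functions.

For $a\in\R^{N+1}$ with $|a|<1$, set
$$\rho_a(x):=\frac{1-|a|^2}{|x-a|^2},\qquad \Phi_a(x):=-a+\rho_a(x)(x-a),\qquad v_a:=\rho_a^{n/2}\,v\circ\Phi_a.$$
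Then $\Phi_a$ is a M\"obius transformation with conformal factor $\rho_a$ and inverse $\Phi_{-a}$, and
\begin{equation}\label{eq:cov}
L(v_a)=\rho_a^{2m}(Lv)_a,\qquad f(v_a)=\rho_a^{2m}f(v)_a,\qquad \int\rho_a^{2m}v_a\tilde v_a=\int v\tilde v.
\end{equation}

Let $H$ be a closed subgroup of $O(N-1)$, acting on $y$. An \emph{$H$-bead} is a bounded $H$-invariant solution $W$ of \eqref{eq:sphere} which depends only on $y$ and whose value $w$ on $\mathcal C$ is positive. Let $K_W$ be the space of $H$-invariant functions in the kernel of $L-f'(W)$. For $a,b\in\C\times\{0\}$ we have
$$W_a=\rho_a^{n/2}W(\rho_ay),\qquad \zeta^b:=\tfrac{d}{dt}W_{tb}\big|_{t=0}=(b\cdot x)\,\psi(y)\in K_W,$$
where $\psi:=nW+2y\cdot\nabla W$ is bounded and $\psi(0)=nw$. We call $W$ \emph{nondegenerate} if $K_W=\{\zeta^b:b\in\C\times\{0\}\}$. If $H$ fixes no nonzero vector of $\R^{N-1}$, then $1$ is a nondegenerate $H$-bead.

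Let $a=|a|\xi$ with $\xi=(e^{\ii\theta},0)\in\mathcal C$, and put $\xi^\perp:=(\ii e^{\ii\theta},0)$. The kernel of $L-f'(W_a)$ contains
\begin{equation}\label{eq:Z}
Z^0:=(\zeta^\xi)_a=\rho_a^{\frac n2}(\xi\cdot\Phi_a)\,\psi(\rho_ay),\qquad Z^1:=(\zeta^{\xi^\perp})_a=\rho_a^{\frac n2+1}(\xi^\perp\cdot x)\,\psi(\rho_ay),
\end{equation}
and a direct computation gives
\begin{equation}\label{eq:rot}
\partial_\theta W_a=-\frac{|a|}{1-|a|^2}\,Z^1.
\end{equation}

\section{Necklace solutions}\label{sec:necklace}

This section is devoted to the following result. We set $h:=2\pi/k$ and denote by $D_k\subset O(2)$ the dihedral group of order $2k$.

\begin{theorem}\label{thm:necklace}
Assume that $H$ fixes no nonzero vector of $\R^{N-1}$, and let $\mathfrak B$ be a finite set of nondegenerate $H$-beads. For all large $k$ and every word $(W^1,\dots,W^k)\in\mathfrak B^k$, problem \eqref{eq:sphere} has an $H$-invariant solution
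$$u=1-\sum_{i=1}^k(W^i)_{a_i}+\varphi,\qquad a_i=|a_i|\,(e^{\ii\theta_i},0),$$
such that, as $k\to\infty$ and uniformly with respect to the word,
\begin{itemize}
\item[$(a)$] $\|\varphi\|\to0$, \ $1-|a_i|\asymp h^2$, \ and \ $\theta_{i+1}-\theta_i=(1+o(1))h$, where $\theta_{k+1}:=\theta_1+2\pi$;
\item[$(b)$] $J(u)-J(1)-\sum_iJ(W^i)$ is positive and comparable to $h^{n-1}$.
\end{itemize}
If all $W^i\equiv1$ and $H=O(N-1)$, then the $a_i$ can be taken to form a regular polygon, and $u$ to be $D_k$-invariant in $z$.
\end{theorem}

We first fix the parameters. Let $\alpha_*:=(2\sum_{j\ge1}j^{-n})^{-1}$ and let $\eps>0$ be small. Denote by $\mathcal P$ the compact convex set of pairs $(\ell,\alpha)$ of $k$-periodic sequences with
$$\ell_1+\dots+\ell_k=k,\qquad|\ell_i-1|\le\eps,\qquad|\alpha_i-\alpha_*|\le\eps.$$
Put $t_0:=0$, $t_{i+1}:=t_i+\ell_i$, $\theta_i:=ht_i$ and $\xi_i:=(e^{\ii\theta_i},0)$. Let $w_i$ be the value of $W^i$ on $\mathcal C$, and define $a_i=|a_i|\xi_i$ by
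$$w_i\left(\frac{1-|a_i|^2}{|a_i|}\right)^{n/2}=\alpha_ih^n.$$
Thus $1-|a_i|\asymp h^2$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $k$, $\eps$, the word, or $(\ell,\alpha)$. Terms $o(1)$ tend to zero as $k\to\infty$, uniformly in the word and in $(\ell,\alpha)\in\mathcal P$. We write
$$W_i:=(W^i)_{a_i},\quad\rho_i:=\rho_{a_i},\quad U_i:=\rho_i^{n/2},\quad V:=1-\sum_iW_i,\quad P_i:=1-\sum_{j\ne i}W_j.$$
Let $r_i:=|x-a_i|$, $r:=\min_ir_i$, $B_i:=\{|x-\xi_i|<h/4\}$ and $B:=\bigcup_iB_i$. Then
$$r_i\gtrsim h^2,\qquad\rho_i\asymp(h/r_i)^2,\qquad|W_i|\lesssim U_i\asymp(h/r_i)^n.$$
We will use the weights
$$\omega:=1+(h/r)^{4m},\qquad\beta:=\Big(\frac h{h+r}\Big)^{n-1},\qquad\Lambda_i:=(h/r_i)^{4m-2}\,r_i^{-n-1}.$$
As $n\ge2$, summation along the circle gives $\sum_jU_j\lesssim\beta$ off $B$, and $|\nabla^jP_i|\lesssim h^{-j}$ on $B_i$ for $0\le j\le3$. In particular, $|f'(V)|\lesssim\omega$. Integration in polar coordinates gives
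\begin{equation}\label{eq:int}
\int\beta\lesssim h^{n-1},\quad\int_{B_i}\omega\lesssim h^{n+2}|\log h|,\quad\int_{B_i}\Lambda_i\lesssim1,\quad\int_{B_i}\frac{r_i}h\Lambda_i=o(1).
\end{equation}
Since $n(p-2)=4m$ and $n(p-3)\le4m-2$, we also have
\begin{equation}\label{eq:Lambda}
U_i^{p-2}r_i^{-n}+U_i^{p-3}r_i^{-n-1}\lesssim\Lambda_i\quad\text{on }B_i.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $g=g_k$ satisfy $|g|\lesssim\omega$.
\begin{itemize}
\item[$(a)$] $\|Gg\|\lesssim1$. After passing to a subsequence, $|Gg-\varphi_\infty|\lesssim h^2/r+o(1)$, where $\varphi_\infty$ is continuous and $L\varphi_\infty$ is the weak limit of $g1_{\SN\setminus B}$.
\item[$(b)$] If $g\to0$ in measure, then $\int_{\SN\setminus B_i}|g|\,r_i^{-n-1}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $g1_{\SN\setminus B}$ are uniformly bounded, so their images under $G$ are relatively compact in $C(\SN)$. On $B_i$ we have $\omega\lesssim h^2r_i^{-2m-1}$, and $2m+1<N$. Hence $G(\omega1_{B_i})\lesssim h^2/r_i$. Where $r_i\ge h$, \eqref{eq:int} gives $G(\omega1_{B_i})\lesssim h^{n+2}|\log h|\,r_i^{-n}$. Summing over $i$ we get $G(\omega1_B)\lesssim h^2/r+h$, and $(a)$ follows.

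In $(b)$, the balls $B_j$ with $j\ne i$ contribute $O(\sum_{j\ge1}h^{n+2}|\log h|(jh)^{-n-1})=o(1)$. The remaining part tends to zero because $r_i^{-n-1}$ is uniformly integrable.
\end{proof}

Next we compute the field that acts on each bead. Define
\begin{equation}\label{eq:ST}
S_i:=1-\sum_{j\in\Z\setminus\{i\}}\frac{\alpha_j}{|t_j-t_i|^n},\qquad T_i:=\sum_{j\le i<l}\frac{\alpha_j\alpha_l}{(t_l-t_j)^{n+1}}.
\end{equation}
We think of $T_i$ as the stress across the $i$-th gap.

\begin{lemma}\label{lem:field}
$P_i(\xi_i)=S_i+o(1)$ and $\partial_\theta P_i(\xi_i)=-\dfrac{n}{\alpha_ih}(T_i-T_{i-1})+o(1)$. In particular,
$$\delta:=\max_i|P_i(\xi_i)|\lesssim\eps+o(1).$$
\end{lemma}

\begin{proof}
At the point of $\mathcal C$ with angle $\theta_j+s$, the value of $W_j$ is
$$\alpha_jh^n\Big(\frac{(1-|a_j|)^2}{|a_j|}+4\sin^2\frac s2\Big)^{-n/2}.$$
For $h/2\le|s|\le\pi$, this differs from $\alpha_jh^n\sum_{l\in\Z}|s+2\pi l|^{-n}$ by $O(h^n|s|^{2-n})$, and the derivatives differ by $O(h^n|s|^{1-n})$. The sum of these errors over $j\neq i$ is $O(h|\log h|)$. The terms of $S_i$ with $j\equiv i \pmod k$ add up to $O(h^n)$. It remains to note that
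\begin{equation}\label{eq:force}
T_i-T_{i-1}=\alpha_i\sum_{j\ne i}\alpha_j\,\mathrm{sgn}(j-i)\,|t_j-t_i|^{-n-1},
\end{equation}
and that $S_i=0$ when $(\ell,\alpha)=(1,\alpha_*)$.
\end{proof}

Let $X$ be the space of continuous $H$-invariant functions. Set $K_0:=K_W$ for $W\equiv1$, and $K_i:=K_{W^i}$ for $1\le i\le k$. For $\kappa=(\kappa_0,\dots,\kappa_k)\in\mathcal K:=K_0\times\dots\times K_k$ put
$$|\kappa|:=\max_i\|\kappa_i\|,\qquad[\kappa]:=\kappa_0+\sum_{i=1}^kh^n\rho_i^{2m}(\kappa_i)_{a_i}.$$
The $i$-th term of the sum is $O(|\kappa|h^nU_i^{p-1})$. So the sum is $O(|\kappa|\omega)$ everywhere and $O(|\kappa|h^n)$ off $B$. For $\varphi\in X$, define $\Pi_i\varphi\in K_i^*$ by
$$\Pi_0\varphi(\zeta):=\int\zeta\varphi,\qquad\Pi_i\varphi(\zeta):=h^{-n}\int\rho_i^{2m}\zeta_{a_i}\varphi\quad(1\le i\le k).$$
Then $|\Pi\varphi|:=\max_i|\Pi_i\varphi|\lesssim\|\varphi\|$. The next lemma holds for any $H$ and any finite set of $H$-beads.

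\begin{lemma}\label{lem:linear}
For large $k$, all $\varphi\in X$ and all $\kappa\in\mathcal K$,
$$\|\varphi\|+|\kappa|\lesssim\big\|\varphi-G(f'(V)\varphi+[\kappa])\big\|+|\Pi\varphi|.$$
\end{lemma}

\begin{proof}
Suppose that, along a sequence $k\to\infty$, the left-hand side equals $1$ and the right-hand side tends to $0$. Changing $\varphi$ by $o(1)$ in $X$, we may assume that
$$L\varphi=f'(V)\varphi+[\kappa]+g,\qquad|g|\le o(1)\,\omega,\qquad|\Pi\varphi|\to0.$$
Lemma \ref{lem:basic} yields a limit $\varphi_\infty$ which is orthogonal to $K_0$ and satisfies $L\varphi_\infty-f'(1)\varphi_\infty=\lim\kappa_0\in K_0$. Hence $\kappa_0\to0$, $\varphi_\infty=0$, and
\begin{equation}\label{eq:decay}
|\varphi|\lesssim h^2/r+o(1).
\end{equation}
So there are a constant $M$ and indices $i=i(k)\geq1$ such that $\|\kappa_i\|+\sup_{\{r_i\le Mh^2\}}|\varphi|\ge1/2$. After a rotation, and along a subsequence, $\xi_i=\xi$ and $W^i=W$ are fixed.

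Write $a=a_i$ and $v:=h^{-n}\varphi_{-a}$. Then $|v|\lesssim|x+a|^{-n}$. On compact subsets of $\SN\setminus\{-\xi\}$ we have $\rho_{-a}\asymp h^2$, $r_i\circ\Phi_{-a}\asymp h^2/|x+a|$ and $V_{-a}\to-W$. By \eqref{eq:cov} and elliptic estimates, $v$ converges there to a solution $v_\infty$ of
$$Lv_\infty-f'(W)v_\infty=\lim\kappa_i\in K_W.$$
By \eqref{eq:decay}, $|v_\infty|\lesssim|x+\xi|^{1-n}$, so the singularity at $-\xi$ is removable. Moreover, $\int\zeta v=\Pi_i\varphi(\zeta)\to0$ for $\zeta\in K_W$, so $v_\infty$ is orthogonal to $K_W$. It follows that $\kappa_i\to0$ and $v_\infty=0$. This contradicts the choice of $i$.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $\eps$ is small and $k$ is large, then for each $(\ell,\alpha)\in\mathcal P$ there is a unique $(\varphi,\kappa)$, in a fixed small ball of $X\times\mathcal K$, such that $u:=V+\varphi$ satisfies
\begin{equation}\label{eq:proj}
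Lu=f(u)+[\kappa],\qquad\Pi\varphi=0.
\end{equation}
It depends continuously on $(\ell,\alpha)$, and $\|\varphi\|+|\kappa|\lesssim\delta+o(1)$. Moreover, $\kappa_0\to0$ and $\varphi\to0$ in measure, uniformly with respect to the word and to $(\ell,\alpha)$.
\end{lemma}

\begin{proof}
The map $(\varphi,\kappa)\mapsto(\varphi-G(f'(V)\varphi+[\kappa]),\Pi\varphi)$ is Fredholm of index zero. By Lemma \ref{lem:linear} it has a uniformly bounded inverse. Problem \eqref{eq:proj} reads
$$\varphi-G(f'(V)\varphi+[\kappa])=GR+G\mathcal N(\varphi),\qquad\Pi\varphi=0,$$
where $R:=f(V)-f(1)+\sum_if(W_i)$ and $\mathcal N(\varphi):=f(V+\varphi)-f(V)-f'(V)\varphi$.

On $B_i$ we have $V=P_i-W_i$ and $|P_i|\lesssim\delta+r/h$. Hence
\begin{equation}\label{eq:R}
|R|\lesssim(\delta+r/h)\,\omega1_B+\beta.
\end{equation}
For every $s>0$ we have $(r/h)\,\omega1_B\le s\omega+C_s1_B$, and $\|G(1_B+\beta)\|\to0$. So $\|GR\|\lesssim\delta+o(1)$. With $\sigma:=\min\{1,p-2\}$, we also have
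\begin{equation}\label{eq:holder}
|f'(V+s)-f'(V+s')|\lesssim\omega\,|s-s'|^\sigma\qquad\text{for }|s|,|s'|\le1.
\end{equation}
The contraction principle now gives existence, uniqueness, continuity and the bound.

Finally, $|L\varphi|\lesssim\omega$. Any limit $\varphi_\infty$ given by Lemma \ref{lem:basic} is orthogonal to $K_0$, has norm $O(\eps)$, and solves $L(1+\varphi_\infty)=f(1+\varphi_\infty)+\lim\kappa_0$. Then $\|\varphi_\infty\|+\|\lim\kappa_0\|\lesssim\|\varphi_\infty\|^2$, so both vanish when $\eps$ is small.
\end{proof}

Since the beads are nondegenerate, we may write $\kappa_i=\kappa_i^0\zeta^{\xi_i}+\kappa_i^1\zeta^{\xi_i^\perp}$.

\begin{lemma}\label{lem:multipliers}
There are positive continuous functions $b_i^0,b_i^1\asymp1$ on $\mathcal P$ such that
$$b_i^0\kappa_i^0=P_i(\xi_i)+o(1),\qquad b_i^1h^{-2}\kappa_i^1=-\partial_\theta P_i(\xi_i)+O(\delta^2)+o(1).$$
\end{lemma}

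\begin{proof}
Let $Z_i^0,Z_i^1$ be the functions \eqref{eq:Z} associated with $W_i$, and set $Y^l:=h^{-n-2l}Z_i^l$ for $l=0,1$. Then $|Y^l|\lesssim r_i^{-n-l}$ and $LY^l=f'(W_i)Y^l$. Testing \eqref{eq:proj} with $Y^l$ gives
$$\int[\kappa]Y^l=-\int\Theta Y^l,\qquad\Theta:=f(u)-f(1)+\sum_jf(W_j)-f'(W_i)\varphi.$$
By \eqref{eq:cov}, the $i$-th term of $[\kappa]$ contributes $h^{-2l}\kappa_i^l\int(\zeta^{\xi_i})^2$ to the left-hand side. The sum of the other terms is bounded on $B_i$, is $O(\omega)$ elsewhere, and tends to $0$ in measure. So it contributes $o(1)$, by Lemma \ref{lem:basic}$(b)$. For the same reason, $\int_{\SN\setminus B_i}\Theta Y^l=o(1)$.

On $B_i$ we have $u=-W_i+\tau$, where $\tau:=P_i+\varphi$ satisfies $|\tau|\lesssim\delta+o(1)+r_i/h$. Hence
$$\Theta=f'(W_i)P_i+O\big(1+U_i^{p-3}\tau^2\big)\quad\text{on }B_i.$$
By \eqref{eq:int} and \eqref{eq:Lambda}, the remainder contributes $o(1)$ if $l=0$, and $O(\delta^2)+o(1)$ if $l=1$.

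It remains to evaluate $\int_{B_i}f'(W_i)P_iY^l$. Put $x_1:=\xi_i^\perp\cdot x$ and
$$A^0:=\int f'(W_i)Y^0=\gamma\int Y^0,\qquad A^1:=\int f'(W_i)Y^1x_1=f'(1)\int Y^1x_1.$$
By \eqref{eq:Z}, at each $x\neq\xi_i$,
$$Y^0=-\frac{n\alpha_i}{|x-\xi_i|^{n}}+o(1),\qquad Y^1=\frac{1-|a_i|^2}{h^2}\,\frac{n\alpha_i\,x_1}{|x-\xi_i|^{n+2}}+o(1).$$
So $-A^0\asymp1$ and $A^1\asymp1$, by dominated convergence. The parts of $\int f'(W_i)Y^0$ and $\int f'(W_i)Y^1x_1$ outside $B_i$ are $O(h^{2m})$.

For $l=0$, we use $P_i=P_i(\xi_i)+O(r_i/h)$ together with \eqref{eq:int} and \eqref{eq:Lambda}. This gives $A^0P_i(\xi_i)+o(1)$.

For $l=1$, the function $f'(W_i)Y^1$ is odd in $x_1$, so only the odd part of $P_i$ matters. Use $(x_1,y)$ as coordinates on $B_i$. The vector $\partial_{x_1}\nabla_yP_i(\xi_i)$ is fixed by $H$, so it vanishes. Therefore the odd part of $P_i$ is $x_1\partial_\theta P_i(\xi_i)+O((r_i/h)^3)$. The cubic term contributes $O(\int_{B_i}\frac{r_i}h\Lambda_i)=o(1)$. As $|\partial_\theta P_i(\xi_i)|\lesssim1/h$, we obtain $A^1\partial_\theta P_i(\xi_i)+o(1)$.
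\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necklace}]
\emph{Step 1. Balancing the chain.} Set $\lambda_i:=\alpha_ib_i^1\kappa_i^1/(nh^2)$. By Lemmas \ref{lem:field} and \ref{lem:multipliers}, the continuous functions
$$e_i^0:=S_i-b_i^0\kappa_i^0,\qquad e_i^1:=h^{-1}(T_i-T_{i-1})-\lambda_i$$
satisfy $e_i^0=o(1)$ and $|e_i^1|\lesssim\delta^2+o(1)$. Let $\bar e$ be the mean of the $e_i^1$, and let $\tilde e$ be the $k$-periodic sequence given by $\tilde e_i:=h\sum_{j=1}^i(e_j^1-\bar e)$ for $1\le i\le k$. Since $kh=2\pi$, we have $|\tilde e_i|\lesssim\delta^2+o(1)$.

By Proposition \ref{prop:A}, the map $\Psi(\ell,\alpha):=(S,T)$ has a $C^1$ local inverse in $\ell^\infty(\Z)^2$ near $\Psi(1,\alpha_*)=(0,T_*)$. This inverse commutes with shifts. For small $s\in\R$, consider the $k$-periodic pair
$$(\ell',\alpha'):=\Psi^{-1}(e^0,\,T_*+s+\tilde e).$$
By the last assertion of Proposition \ref{prop:A}, the derivative with respect to $s$ of the mean of $\ell'$ is close to $1/((n-1)T_*)$. So there is a unique small $s$ for which this mean equals $1$. It depends continuously on $(\ell,\alpha)$, and with this choice
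\begin{equation}\label{eq:brouwer}
\sup_i\big(|\ell'_i-1|+|\alpha_i'-\alpha_*|\big)\lesssim\delta^2+o(1)\lesssim\eps^2+o(1).
\end{equation}
Fix $\eps$ small. For large $k$, the map $(\ell,\alpha)\mapsto(\ell',\alpha')$ sends $\mathcal P$ into itself, so it has a fixed point by Brouwer's theorem. At this point all $\kappa_i^0$ vanish, and $\lambda_i$ does not depend on $i$. Lemma \ref{lem:multipliers} then gives
\begin{equation}\label{eq:delta}
\delta=o(1),
\end{equation}
and $(a)$ follows from Lemma \ref{lem:reduction} and \eqref{eq:brouwer}.

Suppose that all $W^i\equiv1$, that $\ell\equiv1$ and that $\alpha$ is constant. Then $\varphi$ is $D_k$-invariant by uniqueness, so $e^0$ and $e^1$ are constant sequences. Hence the map preserves the interval of such parameters, and we may take the fixed point in it.

\emph{Step 2. The remaining multipliers vanish.} We now have
$$[\kappa]=\kappa_0+\lambda\sum_i\frac{\sigma_i}{\alpha_ib_i^1},\qquad\sigma_i:=h^n\rho_i^{2m}Z_i^1,$$
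for some $\lambda\in\R$. For a conformal vector field $\mathsf X$, put $\mathcal Xu:=\mathsf X\cdot\nabla u+\frac n{2N}(\mathrm{div}\,\mathsf X)u$. The conformal invariance of $J$ gives the Kazdan--Warner identity $J'(u)\mathcal Xu=0$ (cf.\ \cite{kw}), that is, $\int[\kappa]\,\mathcal Xu=0$.

Observe that
$$|\sigma_i|+|\nabla\sigma_i|\lesssim h^{n-2}U_i^{p-1},\qquad\int U_i^{p-1}|W_i|\lesssim1,\qquad\int U_i^{p-1}|u+W_i|\lesssim h^n.$$
Integrating by parts, we get $|\int\sigma_i\mathcal Xu|\lesssim h^{n-2}\|\mathsf X\|_{C^1}$. For $\mathsf X=\partial_\theta$, \eqref{eq:cov} and \eqref{eq:rot} give more precisely
$$\int\sigma_i\,\partial_\theta u=\frac{h^n|a_i|}{1-|a_i|^2}\int(\zeta^{\xi_i^\perp})^2+O(h^{2n-2})\asymp h^{n-2}.$$
Since $u\to1$ in $L^1$, the identity for $\mathsf X=\partial_\theta$ yields
$$|\lambda|\,kh^{n-2}\lesssim\Big|\int u\,\partial_\theta\kappa_0\Big|=o(1)\|\kappa_0\|.$$
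For $\mathsf X=\nabla\kappa_0$, integration by parts gives $\int\kappa_0\mathcal Xu=-\frac n2\int\kappa_0^2+o(1)\|\kappa_0\|^2$. So this identity yields $\|\kappa_0\|\lesssim|\lambda|kh^{n-2}$. Hence $\lambda=0$ and $\kappa_0=0$, and $u$ solves \eqref{eq:sphere}.

\emph{Step 3. The energy.} Let $\Sigma:=\sum_iW_i$. Expanding the quadratic part of $J$, we get
\begin{align*}
J(V)={}&J(1)+\sum_iJ(W^i)+\frac12\sum_i\int f(W_i)(1-P_i)\\
&-\int\Big(F(V)-F(1)+f(1)\Sigma-\sum_iF(W_i)\Big).
\end{align*}
The last integrand is $-f(W_i)P_i+O(\omega+U_i)$ on $B_i$, and it is $O(\beta^2+\sum_iU_i^p)$ off $B$. We have $\int\beta^2=o(h^{n-1})$ and $\int_{B_i}U_i+\int_{\SN\setminus B_i}U_i^p\lesssim h^N$. Also $\int|f(W_i)P_i|=o(h^n)$, by \eqref{eq:int}, \eqref{eq:Lambda} and \eqref{eq:delta}. Therefore
$$J(V)=J(1)+\sum_iJ(W^i)+\frac12\sum_i\int f(W_i)+o(h^{n-1}),$$
and $\int f(W_i)=\gamma\int W_i$ is positive and comparable to $h^n$.

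It remains to compare $J(u)$ with $J(V)$. We have $|L\varphi-f'(1)\varphi|\lesssim\omega1_B+\beta+\varphi^2$, and $\varphi$ is orthogonal to the kernel of $L-f'(1)$. Since $\|\varphi\|\to0$, \eqref{eq:int} gives $\int|\varphi|\lesssim h^{n-1}$. As $J'(u)=0$, it follows from \eqref{eq:R} that
$$|J(u)-J(V)|\lesssim\int|R||\varphi|+\int\omega\varphi^2=o(h^{n-1}).$$
This proves $(b)$.
\end{proof}

\section{Entire nodal solutions}\label{sec:entire}

Let $Q_k$ be the $D_k\times O(N-1)$-invariant solution given by Theorem \ref{thm:necklace} for the word $(1,\dots,1)$. This is a crown. We show that it can itself serve as a bead.

\begin{lemma}\label{lem:crown}
For large $k$, the $D_k$-invariant functions in the kernel of $L-f'(Q_k)$ are exactly the functions $\frac d{dt}(Q_k)_{tb}\big|_{t=0}$ with $b\in\{0\}\times\R^{N-1}$.
\end{lemma}

\begin{proof}
Write $Q=Q_k$. On $\{z=0\}$, $Q$ is a constant close to $1$, and the listed functions equal $nQ\,b\cdot x$. So they form a space of dimension $N-1$. It suffices to show that a $D_k$-invariant element $v$ of the kernel vanishes if it satisfies the $N-1$ conditions
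$$\int\rho_1^{2m}(y_j)_{a_1}v=0,\qquad j=1,\dots,N-1.$$
Suppose that this fails along a sequence $k\to\infty$. We use the notation of Section \ref{sec:necklace} with $H$ trivial, and rotate so that $\xi_1$ is fixed.

By \eqref{eq:cov}, $\int\rho_1^{2m}Z_1^0\sum_jZ_j^0$ is bounded away from zero. So we can write $v=s\sum_jZ_j^0+\chi$ with $\int\rho_1^{2m}Z_1^0\chi=0$. By symmetry, $\Pi_i\chi=0$ for all $i\ge1$. We normalize $|s|+\|\chi\|=1$. We have
$$L\chi-f'(Q)\chi=sg,\qquad g:=\sum_j\big(f'(Q)-f'(U_j)\big)Z_j^0.$$
On $B_j$ we have $Q=-U_j+\tau$ with $|\tau|\lesssim o(1)+r_j/h$, by \eqref{eq:delta}, and
\begin{equation}\label{eq:D}
|f'(Q)-f'(U_j)|\lesssim U_j^{p-3}|\tau|.
\end{equation}
Hence $|g|\lesssim\omega$, and $g\to0$ in measure. Lemma \ref{lem:linear} and \eqref{eq:holder} give
\begin{equation}\label{eq:norm}
1\lesssim|s|+|\Pi_0\chi|.
\end{equation}
By Lemma \ref{lem:basic}, a subsequence of $\chi$ converges in measure to an element of the kernel of $L-f'(1)$. By symmetry this limit is $b\cdot y$, for some $b\in\R^{N-1}$.

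Set $D:=f'(Q)-f'(U_1)$. If $LY=f'(U_1)Y$, then $\int DvY=0$. We use this identity twice. Note that, by \eqref{eq:int}, \eqref{eq:Lambda} and \eqref{eq:D},
\begin{equation}\label{eq:small}
\int_{B_1}|D|\,\big(r_1^{-n-1}+U_1r_1^{-n}\big)=o(1).
\end{equation}

First take $Y=h^{-n-2}(b\cdot y)_{a_1}$. It is odd in $y$, so the term containing $s$ drops out. Moreover $|Y|\lesssim r_1^{-n-1}$, and $Y\to c\,(b\cdot y)|x-\xi_1|^{-n-2}$ pointwise, with $c>0$. By \eqref{eq:small} and Lemma \ref{lem:basic}$(b)$,
$$0=\int D\chi Y\to c\,f'(1)\int\frac{(b\cdot y)^2}{|x-\xi_1|^{n+2}}.$$
So $b=0$.

Next take $Y=h^{-n}Z_1^0$. Now $\int D\chi Y\to0$, and we evaluate $\int DY\sum_lZ_l^0$. The ball $B_1$ contributes $o(1)$ by \eqref{eq:small}. The complement of $B$ contributes $o(1)$ because $|\sum_lZ_l^0|\lesssim\beta$ there. On $B_j$ with $j\ne1$,
$$D\sum_lZ_l^0=f'(U_j)Z_j^0+O(\omega+U_j),\qquad Y=Y(\xi_j)\big(1+O(r_j/h)\big).$$
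The terms $O(\omega+U_j)$ contribute $O(h^2|\log h|)$ in total. The remaining term contributes $(A^0+o(1))h^nY(\xi_j)$, with $A^0$ as in the proof of Lemma \ref{lem:multipliers}. Finally,
$$\sum_{j\ne1}h^nY(\xi_j)=-(n+o(1))\sum_{j\ne1}U_1(\xi_j)=-(n+o(1))(1-P_1(\xi_1))\to-n.$$
Since $-A^0\asymp1$, we conclude that $s\to0$. This contradicts \eqref{eq:norm}.
\end{proof}

Write $\R^{N+1}=\C\times\C\times\R^{N-3}$, and let $\widehat Q_d$ be the crown $Q_d$ composed with the map that interchanges the two copies of $\C$. Let
$$H_d:=D_d\times O(N-3)$$
act on $y\in\C\times\R^{N-3}$. As $N\ge4$, this group fixes no nonzero vector. The function $\widehat Q_d$ depends only on $y$ and is close to $1$ on $\mathcal C$. By Lemma \ref{lem:crown}, \emph{$\widehat Q_d$ is a nondegenerate $H_d$-bead for all large $d$}. By Theorem \ref{thm:necklace}$(b)$,
\begin{equation}\label{eq:excess}
J(\widehat Q_d)=(d+1)J(1)+\epsilon_d,\qquad\epsilon_d>0,\quad\epsilon_d\to0\ \text{ as }d\to\infty.
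\end{equation}

\begin{lemma}\label{lem:distinct}
Fix a large $d$ and let $\mathfrak B=\{1,\widehat Q_d\}$. For large $k$, two words in $\mathfrak B^k$ which give equivalent solutions differ by a dihedral permutation of the indices.
\end{lemma}

\begin{proof}
Let $u,u'$ be such solutions, for a sequence $k\to\infty$, and let $g_k$ be the M\"obius transformation relating them. It carries $\nu':=|u'|^pdx$ to $\nu:=|u|^pdx$. Both measures have total mass comparable to $k$, and give mass $O(1+k\varrho)$ to any ball of radius $\varrho$.

If $g_k$ left every compact subset of the M\"obius group, then, for any $\varrho>0$, a subsequence would map the complement of a ball of radius $\varrho$ into a ball of radius $\varrho$. This contradicts the mass bounds when $\varrho$ is small. So a subsequence of $g_k$ converges. Since $u,u'\to1$ in $L^1$, the limit has conformal factor $1$. Hence $g_k$ is bi-Lipschitz with constant $1+o(1)$.

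For each fixed $s\in(0,\frac14]$, the ball of radius $sh$ about $\xi_i$ has $\nu$-mass $\int|W^i|^p+o(1)$, and $u$ is uniformly bounded outside these balls. The same holds for $u'$ and the points $\xi_i'$. Therefore $g_k(\xi_i')$ lies within $o(h)$ of some $\xi_{\pi(i)}$, and the corresponding beads have the same $L^p$-norm. By \eqref{eq:excess}, they coincide. Consecutive points are at distance $(1+o(1))h$, and all other pairs are at distance at least $(2+o(1))h$. So $\pi$ is dihedral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with \eqref{eq:sphere} and with the energy $J$. Let $c_0:=J(1)$. We may assume that $\eta<c_0$. Fix $d$ so large that $\epsilon:=\epsilon_d<\eta/2$, and apply Theorem \ref{thm:necklace} with $H=H_d$ and $\mathfrak B=\{1,\widehat Q_d\}$. A word of length $k$ containing $j$ letters $\widehat Q_d$ gives a solution $u$ with
$$J(u)=(1+k+jd)\,c_0+j\epsilon+o(1)\qquad\text{as }k\to\infty.$$
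This solution changes sign, because $u\to1$ in measure and $u(\xi_i)\to-\infty$.

Given a large $E$, set $j_0:=\lfloor E/(2(d+3)c_0)\rfloor$ and $I:=[E+\frac\eta4,E+\frac{3\eta}4]$. As $0<\epsilon<\eta/2$, there is an integer $j$ with $j_0\le j\le j_0+c_0/\epsilon+1$ and $j\epsilon\in I+c_0\Z$. Define the integer $k$ by
$$(1+k+jd)\,c_0+j\epsilon\in I.$$
For large $E$ we have $2j\le k\le E/c_0+1$. So all $\binom kj\ge2^j$ words of this type give solutions with energy in $(E,E+\eta)$. By Lemma \ref{lem:distinct}, at least $2^j/(2k)$ of them are pairwise inequivalent. Since $j\ge j_0$, this number exceeds $e^{cE}$ for some $c>0$ and all large $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:system}]
Apply Theorem \ref{thm:main} with $m=1$ and $v:=u$, or with $m=2$ and $v:=-\Delta u$. The energy of $(u,v)$ is $\frac2N\int|u|^p$, a fixed multiple of the energy of $u$. In the second case $u$ is the Newtonian potential of $v$, so $v$ changes sign because $u$ does.
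\end{proof}

\appendix
\section{The uniform chain is nondegenerate}

In this appendix $(\ell,\alpha)$ ranges over a neighborhood of the constant pair $(1,\alpha_*)$ in $\ell^\infty(\Z)^2$. As before, $t_{i+1}-t_i=\ell_i$, and $\Psi(\ell,\alpha):=(S,T)$ is given by \eqref{eq:ST}. Set $T_*:=\alpha_*/2$.

\begin{proposition}\label{prop:A}
Let $n\ge2$. The map $\Psi$ is a $C^1$-diffeomorphism from a neighborhood of $(1,\alpha_*)$ onto a neighborhood of $(0,T_*)$ in $\ell^\infty(\Z)^2$, and it commutes with shifts. For constant sequences, $S=0$ if and only if $\alpha=\alpha_*\ell^n$, and in that case $T=T_*\ell^{n-1}$.
\end{proposition}

We start with the inequality that rules out resonances. Let
$$g(\theta):=\sum_{j\ge1}\frac{1-\cos j\theta}{j^{n+2}}.$$

\begin{lemma}\label{lem:ineq}
The function $\big(ng'^2-(n+1)gg''\big)/|e^{\ii\theta}-1|^2$ is bounded below by a positive constant on $0<|\theta|\le\pi$.
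\end{lemma}

\begin{proof}
The function is even. For $0<\theta<\pi$,
$$-g'''(\theta)=\sum_{j\ge1}\frac{\sin j\theta}{j^{n-1}}=\frac1{\Gamma(n-1)}\int_0^\infty\frac{s^{n-2}\sin\theta}{2(\cosh s-\cos\theta)}\,ds>0.$$
So $\mathcal D:=g'^2-2gg''$ satisfies $\mathcal D(0)=0$ and $\mathcal D'=-2gg'''>0$. Hence $\mathcal D>0$ on $(0,\pi]$. The claim follows from the identity
$$ng'^2-(n+1)gg''=\tfrac{n-1}2\,g'^2+\tfrac{n+1}2\,\mathcal D,$$
because $g'(\theta)/\theta\to\sum_jj^{-n}>0$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
The statements about shifts and constant sequences are immediate. For $j<l$, the quotient $(t_l-t_j)/(l-j)$ is an average of entries of $\ell$. So $S_i$ and $T_i$ are sums of uniformly smooth functions of $(\ell,\alpha)$, with weights whose sum is $O(\sum_jj^{-n})$. Hence $\Psi$ is of class $C^1$, and its derivative at $(1,\alpha_*)$ is convolution with a summable sequence of $2\times2$ matrices. By Wiener's lemma, this derivative is invertible on $\ell^\infty(\Z)^2$ if the determinant of its symbol has no zeros.

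Let $0<|\theta|\le\pi$, and consider the variation $\dot\alpha_j=\alpha_*s\,e^{\ii j\theta}$, $\dot t_j=s'e^{\ii j\theta}$. Then $\dot\ell_0=(e^{\ii\theta}-1)s'$. From \eqref{eq:ST} and \eqref{eq:force} we obtain
$$\dot S_0=-2\alpha_*\big(g''s-\ii n\,g's'\big),\qquad(1-e^{-\ii\theta})\,\dot T_0=2\alpha_*^2\big(\ii\,g's+(n+1)\,g\,s'\big).$$
So the modulus of the determinant is a positive multiple of the function in Lemma \ref{lem:ineq}. By continuity, it does not vanish at $\theta=0$ either. The inverse function theorem completes the proof.
\end{proof}

\end{document}
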